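\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,array}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{definition}[theorem]{\bf Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\Mbar}{\overline M}

\begin{document}
\title{On a double mirror family of Calabi-Yau threefolds associated to a pair of heptagons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a family of smooth projective Calabi-Yau threefolds with $h^{11}=52$, $h^{12}=1$ and Picard-Fuchs operator AESZ~193, whose existence was conjectured by Kapustka, Rampazzo and Samal. We prove that it is the genus zero mirror of two threefolds of Picard number one, of degrees $21$ and $33$.
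\end{abstract}

\section{Introduction}

The subject of this paper is the pencil of threefolds in the space of seven points on $\PP^1$ given by
\begin{equation}\label{pencil}
z_{12}z_{23}z_{34}z_{45}z_{56}z_{67}z_{71}
=t\,z_{14}z_{47}z_{72}z_{26}z_{63}z_{35}z_{51},
\qquad z_{ij}=z_i-z_j .
\end{equation}
Our aim is to establish a further case of double mirror symmetry. If a one-parameter family of Calabi-Yau threefolds has two points of maximally unipotent monodromy, one expects its periods at these points to compute the Gromov-Witten invariants of two threefolds of Picard number one. These need not be birational to each other.

The basic example is the Pfaffian-Grassmannian pair of R\o dland \cite{Ro}, whose enumerative predictions are treated in \cite{BCKS} and \cite{Tj}. Another comes from Reye congruences \cite{HT}. A further candidate is operator 193 in the tables of Almkvist, van Enckevort, van Straten and Zudilin \cite{AESZ}. Here the monodromy calculations of \cite{ES} point to threefolds with
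\begin{equation}\label{invariants}
(H^3,\;c_2\cdot H,\;e)=(21,66,-102)\quad\text{and}\quad(33,78,-102).
\end{equation}
Very recently Kapustka, Rampazzo and Samal \cite{KRS} studied a pair of threefolds of Picard number one attached to this operator. They conjecture that there is a family of Calabi-Yau threefolds with $h^{11}=52$ and $h^{12}=1$ which is a Hodge-theoretic mirror of both \cite[Conjecture 3.6]{KRS}.

We shall show that (\ref{pencil}) has smooth projective simply connected Calabi-Yau models $Z_t$ with these Hodge numbers. The points $t=0$ and $t=\infty$ have maximally unipotent monodromy, and the holomorphic period at $0$ is
\begin{equation}\label{series}
\sum_{n,a,b}\binom na^2\binom nb^2\binom{a+b}{b}\binom{n+a+b}{n}t^n
=1+11t+559t^2+\dots,
\end{equation}
the series listed in \cite{AESZ} as the solution of operator 193. We also prove the genus zero mirror theorem at both points. That is, the two Yukawa couplings
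$$
K_{21}(q)=21+387q+\dots,\qquad K_{33}(q)=33+252q+\dots
$$
are, in all degrees, the generating series of the genus zero Gromov-Witten invariants of threefolds $X_{21}$ and $X_{33}$ with the invariants (\ref{invariants}). The precise statement is Theorem~\ref{main}.

The new results are the family $Z_t$ and the two mirror theorems. We claim no priority for the existence of threefolds with the invariants (\ref{invariants}). We obtain $X_{21}$ and $X_{33}$ by conifold transitions, and we have not compared their deformation types with those of the models in \cite{KRS}. For those models our theorem supplies the conjectured family, and the enumerative statement applies to them provided they are deformation equivalent to ours. We do not discuss derived categories.

The quotient of the two products in (\ref{pencil}) is one of the functions underlying Brown's cellular integrals \cite{Br}. To keep the resolution projective we blow up global Weil divisors one at a time, as Hulek and Verrill do in \cite[\S3]{HV}. Passing to the mirror of a smoothing by specializing toric parameters is the recipe of Batyrev, Ciocan-Fontanine, Kim and van Straten \cite{BCKS}, which we justify in our two cases.

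In \S2 we describe the ambient fourfold. In \S3 we resolve the pencil and find its Hodge numbers, and in \S4 we study its singular fibres. The threefolds $X_{21}$ and $X_{33}$ are constructed in \S5, and in \S6 we compare their Gromov-Witten invariants with the periods of $Z_t$.

\subsection*{Notation}

All varieties are complex, and $e$ denotes the Euler number. A Calabi-Yau threefold is smooth and projective, with $K=0$ and $h^{10}=h^{20}=0$. The index $d$ is always $21$ or $33$.

\smallskip
\noindent
\begin{tabular}{ll}
$\delta,\delta'$ & Heptagons with vertex set $\{1,\dots,7\}$.\\
$Y$ & The quotient $(\PP^1)^7/\!/\mathrm{PGL}_2$.\\
$D_{ij},D_{ijk}$ & Loci in $Y$ where the indicated points coincide.\\
$Y'$ & Blow up of $Y$ in seven of the surfaces $D_{ijk}$.\\
$P,Q$ & Anticanonical divisors on $Y'$ attached to $\delta,\delta'$.\\
$f:W\to\PP^1$ & The resolved pencil, with fibres $Z_t$.\\
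$T_d$ & A smooth toric variety, with nef classes $H,A,B$.\\
$\widehat X_d$ & A Calabi-Yau complete intersection in $T_d$.\\
$X_d$ & Smoothing of a nodal contraction of $\widehat X_d$.
\end{tabular}

\section{Seven points on a line}

\subsection{The fourfold $Y$}\label{sub:Y}

Let $Y$ be the space of ordered $7$-tuples in $\PP^1$, no four of whose points coincide, modulo $\mathrm{PGL}_2$. It is a smooth projective rational fourfold. The bundle $\cO(2,\dots,2)$ descends to $-K_Y$, which is ample.

A point of $Y$ divides $\{1,\dots,7\}$ into at least three \emph{blocks} of coinciding points. To get local coordinates we fix one point in each of three blocks. A block of size two then gives one coordinate $\xi$ and one divisor $D_{ij}=(\xi=0)$. A block of size three gives two coordinates $\xi,\eta$ and the three divisors $\xi=0$, $\eta=0$, $\xi+\eta=0$. In particular two of the surfaces $D_{ijk}$ meet only if their triples are disjoint, and then they meet transversally in one point.

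The blow up of all $35$ surfaces is the moduli space $\Mbar_{0,7}$ \cite{KiM}. By \cite{Ke} the cohomology of each $\Mbar_{0,n}$ is algebraic, and $b_2(\Mbar_{0,7})=42$. Hence $b_2(Y)=7$.

For a heptagon $\delta=(i_1\,i_2\dots i_7)$ put $m_\delta=z_{i_1i_2}z_{i_2i_3}\cdots z_{i_7i_1}$. This is a section of $-K_Y$ with divisor $\sum_{ij\in\delta}D_{ij}$. Its inverse is a rational $4$-form, which for fixed $z_a,z_b,z_c$ is
\begin{equation}\label{omega}
\omega_\delta=\pm\frac{z_{ab}z_{bc}z_{ca}}{m_\delta}\bigwedge_{i\ne a,b,c}dz_i .
\end{equation}

\subsection{The divisors $P$ and $Q$}

\begin{definition}
A pair of heptagons $(\delta,\delta')$ is \emph{admissible} if they have no common edge, and the other seven edges of the complete graph form a heptagon $\delta''$. A \emph{triangle} is a triple of vertices all of whose edges lie in $\delta\cup\delta'$. It has \emph{type} $\delta$ if two of its edges lie in $\delta$, and type $\delta'$ otherwise. We write $\tau$ for the number of disjoint pairs of triangles of different types, and we put $f=m_\delta/m_{\delta'}$.
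\end{definition}

We fix an admissible pair. The triangles are the triples containing no edge of $\delta''$, so there are seven of them. Let $Y'\to Y$ be the blow up of the surfaces $D_\sigma$, for $\sigma$ a triangle. Denote the exceptional divisors by $E_\sigma$ and the strict transform of $D_{ij}$ by $D'_{ij}$, and put
$$
P=\sum_{ij\in\delta}D'_{ij}+\sum_{\sigma\text{ of type }\delta}E_\sigma,
\qquad
Q=\sum_{ij\in\delta'}D'_{ij}+\sum_{\sigma\text{ of type }\delta'}E_\sigma .
$$
By a \emph{stratum} of a simple normal crossing divisor we mean a connected component of an intersection of its components, or the ambient variety. We call a smooth projective variety \emph{Tate} if $h^{pq}=0$ for $p\ne q$.

\begin{lemma}\label{snc}
The divisors $P$ and $Q$ are anticanonical, and $\operatorname{div}f=P-Q$. The divisor $P+Q$ has $21$ components and simple normal crossings, and all its strata are Tate.
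\end{lemma}
\begin{proof}
The section $m_\delta$ vanishes to order $2$ along $D_\sigma$ if $\sigma$ has type $\delta$, and to order $1$ otherwise. Each $E_\sigma$ has discrepancy $1$. This gives the first statement. By \S\ref{sub:Y}, the divisor of $m_\delta m_{\delta'}$ fails to have normal crossings only where a block is a triangle, and the blow up separates the three divisors of such a block.

The map $\Mbar_{0,7}\to Y$ factors through $Y'$, and the preimage of each component of $P+Q$ is a union of boundary divisors. So every stratum of $P+Q$ is the image of a product of spaces $\Mbar_{0,n}$, and its rational cohomology injects into that of the product.
\end{proof}

\begin{lemma}\label{pairs}
Exactly $56+\tau$ pairs $(P_i,Q_j)$ of components of $P$ and $Q$ meet, and each intersection is irreducible.
\end{lemma}
\begin{proof}
For each of the $49$ pairs of edges $ij\in\delta$, $kl\in\delta'$, the intersection $D_{ij}\cap D_{kl}$ is an irreducible surface. If the two edges lie in a triangle, the strict transforms are disjoint. This happens twice for each triangle. In the other $35$ cases $D'_{ij}\cap D'_{kl}$ is the strict transform of the surface, since by Lemma~\ref{snc} none of its components lies in an $E_\sigma$.

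Let $\sigma$ have type $\delta$. One edge of $\delta'$ lies in $\sigma$, four have exactly one vertex in $\sigma$, and two are disjoint from $\sigma$. The corresponding divisors meet $E_\sigma$ in a section over $D_\sigma$, in the empty set, and in a ruled surface, respectively. The same holds for type $\delta'$, and so we get $21$ further pairs. Finally $E_\sigma\cap E_{\sigma'}$ is $\PP^1\times\PP^1$ if $\sigma$ and $\sigma'$ are disjoint, and is empty otherwise. This gives $\tau$ pairs.
\end{proof}

\section{The Calabi-Yau threefolds $Z_t$}

\subsection{Resolution of the pencil}

We order the pairs of Lemma~\ref{pairs}, and for each in turn we blow up the intersection of the strict transforms of $P_i$ and $Q_j$. At every stage the strict transform of $P+Q$, together with the new exceptional divisors, has simple normal crossings. The next centre is therefore a smooth irreducible surface lying on exactly one component of $P$ and one of $Q$. It follows that the strict transforms of $P$ and $Q$ stay anticanonical. Each new stratum is isomorphic to an old one, or is the blow up of one along strata, or is a $\PP^1$-bundle over one. So all strata stay Tate.

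We arrive at a smooth projective rational fourfold $W$ with
\begin{equation}\label{bW}
b_2(W)=7+7+(56+\tau)=70+\tau,\qquad b_3(W)=0,
\end{equation}
on which the strict transforms $\widetilde P$ and $\widetilde Q$ are disjoint. Thus $f:W\to\PP^1$ is a morphism. Its fibres $Z_t$ are anticanonical, and $Z_0=\widetilde P$, $Z_\infty=\widetilde Q$ are reduced with simple normal crossings.

\begin{lemma}\label{critical}
The fibres $Z_t$ with $t\ne0,\infty$ have finitely many singular points altogether, and the sum of their Milnor numbers is $3$.
\end{lemma}
\begin{proof}
Near a point of $P\cap Q$ there are analytic coordinates in which $P+Q$ is a union of coordinate hyperplanes and $f$ is a Laurent monomial. Our blow ups are toric in these coordinates. If $\xi=0$ is a component of $P$, then $\xi\partial_\xi$ lifts to $W$, and $\xi\partial_\xi f=f$. So the critical points in question all lie in the affine variety
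$$
Y^\circ=Y'\setminus(P\cup Q)=Y\setminus(m_\delta m_{\delta'}=0).
$$
The section $df/f$ of $\Omega^1_{Y'}(\log(P+Q))$ has residues $\pm1$, and hence no zero on $P\cup Q$. Its zero scheme is therefore projective and affine, so finite. Its length is the top Chern number of this bundle, which is $e(Y^\circ)$.

On $Y^\circ$ two points can coincide only along an edge of $\delta''$. So $Y^\circ$ is a disjoint union of copies of $M_{0,7-k}$, one for each set of $k$ disjoint edges of $\delta''$. There are $1,7,14,7$ such sets for $k=0,1,2,3$. Since $e(M_{0,n})=(-1)^{n-3}(n-3)!$, we get $e(Y^\circ)=24-42+28-7=3$.
\end{proof}

\begin{proposition}\label{CY}
The smooth fibres $Z_t$ are simply connected Calabi-Yau threefolds.
\end{proposition}
\begin{proof}
The canonical bundle is trivial by adjunction. For the topological statement we may take $t$ general. The image $\overline Z_t\subset Y$ is an ample divisor, and so it is connected and simply connected by the Lefschetz theorem. The pullback of $K_Y+\overline Z_t$ is $K_W+Z_t$, so the pair $(Y,\overline Z_t)$ is purely log terminal. Hence $\overline Z_t$ is normal and log terminal \cite[5.50, 5.51]{KM}. Resolving log terminal singularities does not change the fundamental group \cite{Ta}. Thus $\pi_1(Z_t)=1$ and $h^{10}=0$, and $h^{20}=0$ by Serre duality.
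\end{proof}

\subsection{Computation of $h^{11}$ and $h^{12}$}

\begin{proposition}\label{h11}
For smooth $Z_t$ we have $h^{11}(Z_t)=50+\tau$.
\end{proposition}
\begin{proof}
An isolated singularity of a fibre has vanishing cohomology only in degree $3$. So the monodromy on $H^2(Z_t,\QQ)$ factors through $\pi_1(\CC^*)$. The generator acts unipotently, because $Z_0$ is reduced with normal crossings. It also has finite order, by the Hodge index theorem, because it fixes an ample class and $h^{20}=0$. Hence it acts trivially, and $H^2(W,\QQ)\to H^2(Z_t,\QQ)$ is onto by the invariant cycle theorem \cite[4.1.1]{De}.

We have $H^2(W,\QQ)=\operatorname{Pic}(W)\otimes\QQ$. Since $h^{10}(Z_t)=0$, a class in the kernel is torsion on the generic fibre. So the kernel is spanned by the components of the fibres. The fibres over $\CC^*$ are connected and normal, hence irreducible. A rational function with divisor supported on $Z_0\cup Z_\infty$ is constant on the fibres, so the only relation between the $21$ components of $Z_0$ and $Z_\infty$ is $Z_0\sim Z_\infty$. The kernel thus has dimension $20$, and we conclude by (\ref{bW}).
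\end{proof}

\begin{proposition}\label{h12}
For smooth $Z_t$ we have $h^{12}(Z_t)=1$. The monodromy on $H^3$ at $0$, and at $\infty$, is unipotent with a single Jordan block.
\end{proposition}
\begin{proof}
Put $h=h^{12}$, so that $b_3=2h+2$. The strata of $Z_0$ are Tate. By the weight spectral sequence \cite{St}, the limit mixed Hodge structure on $H^3$ has only types $(p,p)$. Its graded pieces of weights $0,2,4,6$ therefore have dimensions $1,h,h,1$. So $h\ge1$, and the logarithm of the monodromy has one Jordan block of size $4$ and $h-1$ blocks of size $2$. The invariants have codimension $h+2$. The same is true at $\infty$.

At a point of $\CC^*$ the codimension of the invariants is at most the total Milnor number of the fibre. By Lemma~\ref{critical} these codimensions add up to some $r\le3$. Let $\mathbb V$ be the local system of the $H^3(Z_t,\QQ)$, and $j$ the inclusion of its base in $\PP^1$. Then
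$$
\chi(\PP^1,j_*\mathbb V)=2(2h+2)-2(h+2)-r=2h-r .
$$
Since $b_3(W)=0$, the invariant cycle theorem gives $H^0(\PP^1,j_*\mathbb V)=0$, and $H^2$ vanishes by duality. Hence $2h\le r\le3$.
\end{proof}

\begin{remark}\label{irreducible}
The local system $\mathbb V\otimes\CC$ is semisimple \cite[4.2.6]{De}, and so by Proposition~\ref{h12} it is irreducible. The Picard-Fuchs operator of a relative holomorphic $3$-form thus has order $4$, and it is the operator of least order annihilating any one nonzero period.
\end{remark}

\section{The singular fibres}

From now on $\delta=(1234567)$ and $\delta'=(1472635)$, as in (\ref{pencil}). This pair is admissible, with $\delta''=(1375246)$. From Table~\ref{triangles} we have $\tau=2$, and so $h^{11}(Z_t)=52$.

\begin{table}[ht]
$$
\begin{array}{ll}
\text{triangles of type }\delta & 127,\ 345\\
\text{triangles of type }\delta' & 145,\ 147,\ 236,\ 267,\ 356\\
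\text{disjoint pairs of types }\delta,\delta & 127|345\\
\text{disjoint pairs of types }\delta,\delta' & 127|356,\ 345|267\\
\text{disjoint pairs of types }\delta',\delta' & 145|236,\ 145|267,\ 147|236,\ 147|356
\end{array}
$$
\caption{The triangles of the pencil (\ref{pencil}).}\label{triangles}
\end{table}

\subsection{Two affine models}

We attach the index $d=21$ and the local parameter $s=t$ to the point $t=0$, and the index $d=33$ and the parameter $s=-1/t$ to $t=\infty$. We use the birational coordinates $x,y,u,v$ on $Y$ given by
$$
(z_1,\dots,z_7)=
\begin{cases}
(0,\ x,\ 1-y,\ 1,\ 1+yv,\ \infty,\ -xu)& \text{for } d=21,\\
(yv,\ \infty,\ 1+u,\ 0,\ 1,\ 1+1/x,\ -y)& \text{for } d=33.
\end{cases}
$$
For $c=(c_1,c_2)\in(\CC^*)^2$ define
$$
\begin{array}{ll}
F_{21}=xyuv(1-x-y), & G_{21}=(1+u)(1+v)(c_1+xu)(c_2+yv),\\[2pt]
F_{33}=xyuv(1-xu)(1-yv), & G_{33}=(1+u)(1+v)(c_1c_2+c_2x+xy).
\end{array}
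$$
Let $S_{s,c}\subset(\PP^1)^4$ be the hypersurface $F_d=sG_d$, of multidegree $(2,2,2,2)$. Its dualizing sheaf is generated by
$$
\Omega_d=\operatorname{Res}\frac{dx\,dy\,du\,dv}{F_d-sG_d}.
$$
For $c=\mathbf 1:=(1,1)$, substitution in $f$ and (\ref{omega}) gives
$$
f=\frac{F_{21}}{G_{21}},\quad \omega_\delta=\pm\frac{dx\,dy\,du\,dv}{F_{21}};
\qquad
-\frac1f=\frac{F_{33}}{G_{33}},\quad \omega_{\delta'}=\pm\frac{dx\,dy\,du\,dv}{F_{33}} .
$$
The pencil $S_{s,\mathbf 1}$ has no fixed component, so its general member is integral and birational to $Z_t$. The forms $\omega_\delta/(1-t/f)$ and $\omega_{\delta'}/(1-f/t)$ have divisor $-Z_t$ on $W$. Hence $\Omega_d$ is a nowhere vanishing holomorphic form on each smooth $Z_t$. Other values of $c$ will be needed in \S6.

\begin{lemma}\label{nodes}
For $t\ne0,\infty$ the fibre $Z_t$ is singular if and only if $t^3+84t^2-159t+1=0$, and it then has one node.
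\end{lemma}
\begin{proof}
In the first model the equations $df/f=0$ read
$$
xu^2=yv^2=1,\qquad x(1+xu)=y(1+yv)=1-x-y .
$$
They are solved by $x=y=w^2$, $u=v=-1/w$, where $w^3-3w^2+1=0$. The critical value is $\rho^3$, with $\rho=w^2/(1-w)$. We have $\rho^3+3\rho^2-6\rho+1=0$, and so $\rho^3$ satisfies the stated cubic, which is irreducible. By Lemma~\ref{critical} there are no further critical points, and these three are nondegenerate.
\end{proof}

Fix a small $\varepsilon>0$. For $|x|=|y|=|u|=\varepsilon$ and small $s\neq0$, the equation $F_d=sG_d$ has exactly one root with $|v|<\varepsilon$. These points form a $3$-torus $\gamma$ in the smooth locus of $S_{s,c}$.

\begin{lemma}\label{period}
For a suitable orientation of $\gamma$, the period $(2\pi i)^{-3}\int_\gamma\Omega_d$ is
\begin{align*}
&\sum_{0\le a,b\le n}\frac{n!^3\,(n+a+b)!}{a!^3\,b!^3\,(n-a)!^2\,(n-b)!^2}\;s^nc_1^ac_2^b &&\text{for }d=21,\\
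&\sum_{0\le a\le b\le n}\frac{n!\,(n+a)!\,(n+b)!}{a!^3\,b!^2\,(b-a)!\,(n-a)!\,(n-b)!^2}\;s^nc_1^ac_2^b &&\text{for }d=33.
\end{align*}
\end{lemma}
\begin{proof}
By the residue theorem the coefficient of $s^n$ is the constant term of the Laurent expansion of $xyuv\,G_d^n/F_d^{n+1}$. For $d=21$ this function is
$$
(1+u)^n(1+v)^n\Big(1+\frac{c_1}{xu}\Big)^n\Big(1+\frac{c_2}{yv}\Big)^n(1-x-y)^{-n-1},
$$
and $c_1^ac_2^b$ occurs in the constant term with coefficient $\binom na^2\binom nb^2\frac{(n+a+b)!}{n!\,a!\,b!}$. For $d=33$ it is
$$
\Big(1+\frac1u\Big)^n\Big(1+\frac1v\Big)^n\Big(1+\frac{c_2}{y}+\frac{c_1c_2}{xy}\Big)^n\big((1-xu)(1-yv)\big)^{-n-1},
$$
and the coefficient is $\binom na\binom nb\binom{n+a}a\binom{n+b}b\frac{n!}{a!\,(b-a)!\,(n-b)!}$.
\end{proof}

We write $\varpi_0(s)$ for this period at $c=\mathbf 1$. For $d=21$ it is the series (\ref{series}), and for $d=33$ it is $1+7s+199s^2+\dots$.

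\subsection{The fibres over $0$ and $\infty$}

\begin{lemma}\label{quadruple}
The fibres $Z_0$ and $Z_\infty$ have $21$ and $33$ quadruple points respectively. At each of them $\omega_\delta$, respectively $\omega_{\delta'}$, has iterated residue $\pm1$.
\end{lemma}
\begin{proof}
A quadruple point of $P$ does not lie on $Q$, so we may work on $Y'$. A block of size $k$ accounts for at most $k-1$ components of $P$ through a given point. So a quadruple point lies over a point of $Y$ with exactly three blocks, each of which is an arc of $\delta$. There are $14$ such points of $Y$: seven with block sizes $3,3,1$ and seven with sizes $3,2,2$. At each of them (\ref{omega}) shows that $\omega_\delta$ has residue $\pm1$.

Blowing up a block which is a triangle replaces each quadruple point by two, with the same residue up to sign. An arc of three vertices is a block of three of the $14$ points, and two disjoint such arcs are blocks of exactly one. So if there are $k$ triangles of type $\delta$, forming $l$ disjoint pairs, then $P$ has $14+3k+l$ quadruple points. The same applies to $Q$. By Table~\ref{triangles} we get $14+6+1=21$ and $14+15+4=33$.
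\end{proof}

\begin{proposition}\label{degree}
Let $N$ be the logarithm of the monodromy at $s=0$. There is a class $\alpha\in H^3(Z_t,\ZZ)$ with $\int_\gamma\alpha=1$, and for every such class $|\int\alpha\wedge N^3\alpha|=d$.
\end{proposition}
\begin{proof}
Consider the real region $x,y,u,v>0$, with $x+y<1$ if $d=21$, and with $xu<1$, $yv<1$ if $d=33$. On it $F_d/G_d$ is positive, and the sets $F_d/G_d\ge s$ with $s>0$ are compact. For small $s>0$ the level set is therefore a closed oriented $3$-manifold in $Z_t$. It meets $\gamma$ transversally in one point. So $\alpha$ exists.

The form $\Omega_d$ extends to a section of the relative dualizing sheaf at $s=0$. By \cite{Sc}, \cite{St} its class is $\exp(N\log s/2\pi i)\,\phi(s)$, with $\phi$ holomorphic at $0$. As $\gamma$ is invariant, its annihilator is the image of $N$. Lemma~\ref{period} then gives $\phi(0)\equiv(2\pi i)^3\alpha$ modulo this image. With $\ell=-\log|s|$ we obtain
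$$
\Big|\int\Omega_d\wedge\overline\Omega_d\Big|
=(2\pi)^6\,\frac{\ell^3}{6\pi^3}\,\Big|\int\alpha\wedge N^3\alpha\Big|+O(\ell^2).
$$
We can also compute the left side locally. Near a quadruple point the fibre is $\xi_1\xi_2\xi_3\xi_4=s$, and by Lemma~\ref{quadruple} the leading term of $\Omega_d$ is $\pm d\xi_1d\xi_2d\xi_3/\xi_1\xi_2\xi_3$. This contributes $(4\pi)^3\ell^3/6+O(\ell^2)$. A neighbourhood of any other point of the singular fibre contributes $O(\ell^2)$. There are $d$ quadruple points, and the result follows.
\end{proof}

\begin{remark}
For $\delta'=(1357246)$ all triangles have type $\delta$. We then get Hodge numbers $(50,1)$, and $42$ and $14$ quadruple points. These are the numbers of the Pfaffian-Grassmannian example \cite{Ro}.
\end{remark}

\section{Two threefolds of Picard number one}

\subsection{The complete intersections $\widehat X_d$}

\begin{definition}
Let $T_d$ be the smooth projective toric variety whose homogeneous coordinates form three groups, with degrees in $\ZZ H\oplus\ZZ A\oplus\ZZ B$ as in Table~\ref{toric}. The coordinates of one group may not all vanish. Let $\widehat X_d\subset T_d$ be a general complete intersection of the degrees in the last column.
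\end{definition}

\begin{table}[ht]
$$
\begin{array}{c|lll|l}
d&\multicolumn{3}{c|}{\text{degrees $U$ of the coordinates}}&\text{degrees $V$ of the equations}\\
\hline
21& A^{\times3}& B^{\times3}&(H-A)^{\times2},\,(H-B)^{\times2}& H^{\times3},\ H+A+B\\
33& A^{\times3}& B^{\times2},\,B-A&H-A,\,(H-B)^{\times2}& H,\ H+A,\ H+B
\end{array}
$$
\caption{The toric data. The symbol $U^{\times k}$ means $k$ copies of $U$.}\label{toric}
\end{table}

Thus $T_{21}$ is a $\PP^3$-bundle over $\PP^2\times\PP^2$, and $T_{33}$ is a $\PP^2$-bundle over a $\PP^2$-bundle over $\PP^2$. The classes $H,A,B$ are base point free, and $\sum U=\sum V$. So $\widehat X_d$ is a smooth threefold with trivial canonical bundle. We write a curve class as $\beta=(n,a,b)$, where $n,a,b$ are its degrees on $H,A,B$.

Let $L_B\subset T_d$ be the locus where the two coordinates of degree $H-B$ vanish. Let $L_A$ be defined by the two coordinates of degree $H-A$ if $d=21$, and by the coordinates of degrees $H-A$ and $B-A$ if $d=33$. These loci are disjoint and have codimension $2$.

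\begin{lemma}\label{lines}
The threefold $\widehat X_d$ is simply connected, and $H^2(T_d,\ZZ)\cong H^2(\widehat X_d,\ZZ)$. The curves on it with $n=0$ are disjoint smooth rational curves with normal bundle $\cO(-1)^2$. Three have class $(0,1,0)$. The others have class $(0,0,1)$, and there are three of them for $d=21$ and two for $d=33$.
\end{lemma}
\begin{proof}
Let $C\subset T_d$ be an irreducible curve with $n=0$. A coordinate of negative degree on $C$ vanishes on $C$. So $C\subset L_B$ if $b>0$, and $C\subset L_A$ otherwise. On each of $L_A$, $L_B$ the map given by $|H|$ is a $\PP^2$-bundle, and the normal bundle of the locus restricts to $\cO(-1)^2$ on the planes. For $d=21$ both bases are $\PP^1\times\PP^2$, with $H=\cO(1,1)$. For $d=33$ the base of $L_A$ is $\PP^1\times\PP^1$, with $H=\cO(1,1)$ and $B=\cO(1,0)$, and the base of $L_B$ is $\PP^2$, with $H=A=\cO(1)$.

In each case one equation of $\widehat X_d$ is linear on the planes. The others cut out reduced points on the base. Their number is $H^3=3$ for $d=21$, while for $d=33$ it is $H(H+B)=3$ and $H(H+A)=2$ respectively. By Bertini's theorem $\widehat X_d$ is transversal to $L_A$ and $L_B$. This proves the statements on curves.

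A map $M\to\PP^r$ from a smooth projective variety is semismall if $\dim M\times_{\PP^r}M\le\dim M$. This property passes to a general member of any base point free system on $M$. For a semismall map, the preimage $M'$ of a general hyperplane satisfies $\pi_i(M,M')=0$ for $i<\dim M$ \cite[Part II, 1.1]{GM}. Each system $|V|$ on $T_d$ contracts only curves contracted by $|H|$, and so defines a semismall map. Applying this to one equation at a time gives the first statement.
\end{proof}

\subsection{The smoothings $X_d$}

The system $|H|$ contracts the curves of Lemma~\ref{lines} to $6$ nodes if $d=21$, and to $5$ nodes if $d=33$. Each of the two classes occurs at least twice. So the curves satisfy a homology relation with all coefficients nonzero, and by \cite{Fr}, \cite{Ti} the nodal threefold has a smoothing $X_d$. The ample class $H$ extends to $X_d$, since $H^2(\cO)=0$.

\begin{proposition}\label{Xd}
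The threefold $X_d$ is a simply connected Calabi-Yau threefold with $h^{11}=1$, $h^{12}=52$, and with the invariants (\ref{invariants}).
\end{proposition}
\begin{proof}
In $H^*(T_d)$ the product of the degrees in each group of Table~\ref{toric} vanishes. From these relations we find the following intersection numbers on $\widehat X_d$.
$$
\begin{array}{c|cccccccccc}
d&H^3&H^2A&H^2B&HA^2&HAB&HB^2&A^3&A^2B&AB^2&B^3\\
\hline
21&21&13&13&5&8&5&0&3&3&0\\
33&33&17&23&5&11&13&0&3&5&5
\end{array}
$$
The second and third Chern classes are $\frac12(\sum V^2-\sum U^2)$ and $\frac13(\sum U^3-\sum V^3)$. The first has degree $66$, respectively $78$, on $H$. The second gives $e(\widehat X_{21})=-90$ and $e(\widehat X_{33})=-92$.

A conifold transition preserves the fundamental group, $H^3$ and $c_2\cdot H$. It lowers $e$ by twice the number of nodes, and $b_2$ by the rank of the span of the contracted curves. Hence $e(X_d)=-102$ and $b_2(X_d)=3-2=1$, and so $h^{12}=52$.
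\end{proof}

Write $N_\beta(\widehat X_d)$ and $N_n(X_d)$ for the genus zero Gromov-Witten invariants. By the theorem of Li and Ruan on conifold transitions \cite[Theorem B]{LR}, for $n>0$ we have
\begin{equation}\label{LiRuan}
N_n(X_d)=\sum_{a,b}N_{(n,a,b)}(\widehat X_d),
\end{equation}
where only finitely many terms are nonzero.

\section{Computing the Gromov-Witten invariants}

\subsection{Applying Givental's theorem}

Let $h=(H,A,B)$. For $\beta=(n,a,b)\in\ZZ^3$ consider the rational function
$$
\kappa_\beta(h)=\prod_V\frac{\Gamma(V+V\cdot\beta+1)}{\Gamma(V+1)}
\prod_U\frac{\Gamma(U+1)}{\Gamma(U+U\cdot\beta+1)},
$$
where the products run over the entries of Table~\ref{toric}. For $\beta\ge0$ it is regular at $h=0$, and it is divisible by the product of those $U$ with $U\cdot\beta<0$. Put
$$
I=s^Hc_1^Ac_2^B\sum_{\beta\ge0}\kappa_\beta(h)\,s^nc_1^ac_2^b=I_0+I_1+I_2+I_3,
$$
where $I_k$ takes values in $H^{2k}(\widehat X_d,\CC)$. Note that $I_0$ is the period of Lemma~\ref{period}. Define $q,q_1,q_2$ by
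$$
I_1/I_0=H\log q+A\log q_1+B\log q_2 .
$$
Givental's mirror theorem \cite{Gi} applies to Calabi-Yau complete intersections of nef divisors in a smooth projective toric variety. It says that $I/I_0$ is the $J$-function of $\widehat X_d$ in these coordinates. Its component in $H^4$, multiplied by $H$, gives
\begin{equation}\label{Givental}
\frac1{I_0}\int HI_2=\frac12\int H\,(I_1/I_0)^2+\sum_\beta n\,N_\beta(\widehat X_d)\,q^nq_1^aq_2^b .
\end{equation}

\begin{lemma}\label{finite}
Only terms with $a,b\le n$ contribute to $I_0$, $I_1$ and $\int HI_2$. These series converge for $|c_1|,|c_2|<2$ and small $s$.
\end{lemma}
\begin{proof}
If $b>n$, then $\kappa_\beta$ is divisible by the class of $L_B$. If $a>n\ge b$, it is divisible by the class of $L_A$. Both classes lie in $H^4$, and by Lemma~\ref{lines} their products with $H$ vanish on $\widehat X_d$. The coefficients of the remaining terms grow at most exponentially in $n$, by Stirling's formula and $\sum U=\sum V$.
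\end{proof}

\begin{lemma}\label{annihilator}
Every linear differential operator in $s,c_1,c_2$ with polynomial coefficients which annihilates $I_0$ also annihilates $I$.
\end{lemma}
\begin{proof}
Put $\zeta=(s,c_1,c_2)$, and write the operator as a finite sum $\sum_\mu\zeta^\mu p_\mu(\theta)$, where $\theta$ is the vector of logarithmic derivatives. Since $\kappa_{\beta-\mu}(h)=\kappa_\beta(h)\kappa_{-\mu}(h+\beta)$, we have
\begin{equation}\label{recurrence}
\sum_\mu p_\mu(h+\beta-\mu)\,\kappa_{\beta-\mu}(h)=\kappa_\beta(h)\,R(h+\beta),
\end{equation}
where $R(h)=\sum_\mu p_\mu(h-\mu)\kappa_{-\mu}(h)$. Take $h=0$, and $\beta$ with all $U\cdot\beta$ large. Then the left side vanishes by hypothesis, and $\kappa_\beta(0)\ne0$. Such $\beta$ are Zariski dense, so $R=0$. Hence the left side of (\ref{recurrence}) vanishes identically, for all $\beta\in\ZZ^3$.

Let $E=\prod V$. Then $E\kappa_\beta$ is regular at $h=0$ for all $\beta$. If $a<0$, or $a\ge0>b$, or $a,b\ge0>n$, then $E\kappa_\beta$ is divisible by the product of the degrees in the first, second or third group respectively. So it vanishes in $H^*(T_d)$ unless $\beta\ge0$. It follows that the operator annihilates $EI$, viewed as a series with values in $H^*(T_d)$. It therefore annihilates $\int_{\widehat X_d}\xi I$ for all $\xi\in H^*(T_d)$. By Lemma~\ref{lines} and the hard Lefschetz theorem, such classes $\xi$ span the even cohomology of $\widehat X_d$.
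\end{proof}

\subsection{Specialization to $c=\mathbf 1$}

The family $S_{s,c}$ need not be equisingular along $c=\mathbf 1$. The next result shows that periods which are single valued there specialize to periods of $Z_t$.

\begin{proposition}\label{specialize}
Let $\Phi(s,c)$ be holomorphic for $s$ in a disc $\DD\subset\CC^*$ and $c$ near $\mathbf 1$. Suppose that every operator with polynomial coefficients which annihilates $I_0$ annihilates $\Phi$. Then $\Phi(s,\mathbf 1)$ satisfies the Picard-Fuchs equation of $\Omega_d$ on the family $Z_t$.
\end{proposition}
\begin{proof}
We may replace $\DD$ by a smaller disc around a general point. The hypersurface $S_{s,\mathbf 1}$ is then integral, and the generator $\Omega_d$ of its dualizing sheaf is holomorphic on a resolution. So the conductor is trivial, and $S_{s,\mathbf 1}$ is normal with canonical singularities. For Gorenstein varieties these are the same as rational singularities, which persist under deformation \cite{El}. Hence, over a dense Zariski open set of parameters $(s,c)$, we have a smooth projective family of resolutions of the $S_{s,c}$ on which $\Omega_d$ is holomorphic.

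By Lemma~\ref{period}, an operator annihilating the class of $\Omega_d$ in this family annihilates $I_0$, and hence $\Phi$. So $\Phi$ defines a flat functional on the subconnection generated by this class. That subconnection is a direct summand, by semisimplicity \cite[4.2.6]{De}. By Poincar\'e duality we can write
$$
\Phi=\int\alpha\wedge\Omega_d ,
$$
where $\alpha$ is a flat section of $H^3$, single valued on the part of the domain of $\Phi$ lying in the open set.

We restrict to a general line through $\mathbf 1$ in the $c$-plane, with coordinate $\lambda$ vanishing at $\mathbf 1$. Extend the family of resolutions over $\lambda\neq0$ to a log resolution of the total space and its divisor $\lambda=0$. After shrinking $\DD$ and the $\lambda$-disc, this is topologically trivial over $\DD$. For each $s$ it gives a log resolution $\mathcal Y_s$ of the fourfold $\mathcal S_s=\bigcup_\lambda S_{s,c(\lambda)}$. Let $Z'_s\subset\mathcal Y_s$ be the strict transform of $S_{s,\mathbf 1}$.

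By the local invariant cycle theorem \cite[6.2.9]{BBD}, the class $\alpha$ is the restriction of a class $\widetilde\alpha\in H^3(\mathcal Y_s,\CC)$, which we may take constant in $s$. By inversion of adjunction \cite[5.50]{KM} the pair $(\mathcal S_s,S_{s,\mathbf 1})$ is purely log terminal. Its discrepancies are integers, and hence nonnegative. So the only pole of $\Omega_d\wedge d\lambda/\lambda$ on $\mathcal Y_s$ is a simple pole along $Z'_s$, with residue $\Omega_d$. Stokes' theorem now gives
$$
\Phi(s,\mathbf 1)=\frac1{2\pi i}\oint\Phi\,\frac{d\lambda}{\lambda}=\pm\int_{Z'_s}\widetilde\alpha\wedge\Omega_d .
$$
This is a linear combination of periods of the family $Z'_s$, which is birational to the family $Z_t$.
\end{proof}

\subsection{The two mirror theorems}

By Proposition~\ref{h12}, the Picard-Fuchs equation of $\Omega_d$ has unique solutions of the form
$$
\varpi_1=\varpi_0\log s+g_1,\qquad
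\varpi_2=\tfrac12\varpi_0\log^2s+g_1\log s+g_2,
$$
with $g_1,g_2$ holomorphic and vanishing at $s=0$. The mirror coordinate is $\exp(\varpi_1/\varpi_0)$.

\begin{lemma}\label{restriction}
At $c=\mathbf 1$ we have $I_0=\varpi_0$, $I_1=\varpi_1H$ and $\int HI_2=d\,\varpi_2$. In particular $q_1=q_2=1$, and $q$ is the mirror coordinate.
\end{lemma}
\begin{proof}
By Lemma~\ref{finite}, the three coefficients of $I_1$ and the function $\int HI_2$ are holomorphic near $c=\mathbf 1$, for $s$ in a small disc close to $0$. By Lemma~\ref{annihilator} and Proposition~\ref{specialize} their restrictions to $c=\mathbf 1$ solve the Picard-Fuchs equation. Again by Lemma~\ref{finite}, the only term with $n=0$ which contributes to them is $\beta=0$.

So the coefficients of $A$ and $B$ in $I_1$ restrict to power series in $s$ without constant term. The only single valued solutions are the multiples of $\varpi_0$, and hence these coefficients vanish. The coefficient of $H$ and the function $d^{-1}\int HI_2$ then have the form which characterizes $\varpi_1$ and $\varpi_2$.
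\end{proof}

In the mirror coordinate the normalized Yukawa coupling is a constant multiple of $(q\,\partial_q)^2(\varpi_2/\varpi_0)$, and the constant is $|\int\alpha\wedge N^3\alpha|$; see \cite[Chapter 5]{CK}. By Proposition~\ref{degree} the coupling is therefore
$$
K_d(q)=d\,(q\,\partial_q)^2(\varpi_2/\varpi_0).
$$

By Lemma~\ref{finite} and the finiteness in (\ref{LiRuan}), we may put $c=\mathbf 1$ in (\ref{Givental}), order by order in $s$. Using Lemma~\ref{restriction} and (\ref{LiRuan}) we obtain
$$
d\,\frac{\varpi_2}{\varpi_0}=\frac d2\log^2q+\sum_{n\ge1}n\,N_n(X_d)\,q^n ,
$$
and it remains to apply $(q\,\partial_q)^2$. For example, $N_1(X_d)$ is the sum of the numbers $\int H\kappa_{(1,a,b)}$ for $(a,b)=(0,0),(1,0),(0,1),(1,1)$. This gives
$$
N_1(X_{21})=36+78+78+195=387,\quad N_1(X_{33})=38+12+70+132=252 .
$$

Together with Propositions~\ref{CY}, \ref{h11}, \ref{h12} and \ref{Xd}, Remark~\ref{irreducible}, and Lemmas~\ref{nodes} and \ref{period}, this proves our main result.

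\begin{theorem}\label{main}
For $t\in\CC$ with $t(t^3+84t^2-159t+1)\ne0$, the resolution $Z_t$ of (\ref{pencil}) is a smooth projective simply connected Calabi-Yau threefold with $h^{11}=52$ and $h^{12}=1$. The Picard-Fuchs operator of the family is the fourth order operator annihilating (\ref{series}), namely AESZ~193, and the monodromy at $t=0$ and $t=\infty$ is maximally unipotent. The normalized Yukawa couplings at these two points are
$$
K_d(q)=d+\sum_{n\ge1}n^3N_n(X_d)\,q^n,\qquad d=21\text{ and }d=33\text{ respectively},
$$
where $X_d$ is a simply connected Calabi-Yau threefold of degree $d$ with $h^{11}=1$ and $h^{12}=52$.
\end{theorem}

\end{document}
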